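\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\eps}{\varepsilon}

\title{Extendability of large caps in $\PG(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 51E22; Secondary: 51E21, 94B05.}
\keywords{Caps, elliptic quadrics, extendability, $(t\bmod q)$-arcs, quasi-perfect codes.}

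\begin{document}

\begin{abstract}
For odd $q$ the largest caps in $\PG(3,q)$ are the elliptic quadrics, with $q^2+1$ points. A problem going back to Segre asks how far below this size a cap must still lie on such a quadric. For square $q$ the best known range has length of order $q^{3/2}$. By studying the dual arcs of the plane sections we show that there is an absolute constant $c>0$ such that, in characteristic at least $5$, every cap with more than $q^2+1-cq^2$ points lies on an elliptic quadric. In these characteristics this determines the order of magnitude of the gap between the two largest sizes of complete caps.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{cap} in $\PG(v-1,q)$ is a set of points no three of which are collinear. It is \emph{complete} if no point can be added. Caps with $n$ points in $\PG(3,q)$ correspond to parity check matrices of linear codes with length $n$, redundancy $4$, and minimum distance at least $4$. Let $q$ be odd. Then $n\le q^2+1$, with equality only for elliptic quadrics \cite{barlotti,panella}. Let $m_2'(3,q)$ be the second largest size of a complete cap, so that every larger cap extends to an elliptic quadric. The study of this number was begun by Segre \cite{segre59,segre67}; see \cite{hs} for a survey. He constructed caps with $(q^2+q+4)/2$ points that lie on no elliptic quadric, and he showed that the gap $q^2+1-m_2'(3,q)$ has order at least $q^{3/2}$.

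Hirschfeld \cite{hirschfeld} proved $m_2'(3,q)\le q^2-\frac14q^{3/2}+2q$ for odd $q\ge 67$. Nagy and Sz\H{o}nyi \cite{ns} bounded $m_2'(3,q)$ by roughly $q$ times its planar analogue $m_2'(2,q)$. Combined with Voloch's planar bounds \cite{voloch90,voloch91}, this gives a gap of order $q^2$ for prime $q$, and of order at least $\sqrt p\,q^{3/2}$ for odd powers $q$ of a prime $p$. For squares, the bound of Ball and Lavrauw \cite{bl} gives a gap of at least $(1-1/p-o(1))q^{3/2}$. To our knowledge these are the best results so far. For squares the exponent $3/2$ cannot be raised by improving the planar bound, since $\PG(2,q)$ contains complete arcs with $q-\sqrt q+1$ points \cite{kestenband,fht}.

Here we show that this obstruction disappears in three dimensions. There is an absolute constant $c>0$ with
\[
  m_2'(3,q)\le q^2+1-cq^2
\]
for all $q$ of characteristic at least $5$, see Theorem~\ref{thm_main}. The result is new for non-prime $q$. Our constant is effective but very small. We do not determine its best value, and characteristics $2$ and $3$ remain open.

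Our proof has some resemblance to the approach to extendability of Kurz, Landjev, and Rousseva \cite{klr}, see also \cite{lrs}. There one passes to a dual multiset with small point multiplicities whose lines have constant multiplicity modulo $q$, determines its structure in the plane, and then asks which planar pieces fit together around a point of $\PG(3,q)$. In \cite{klr} both steps are carried out by enumeration for $q=5$. We work with polynomial identities, which we verify separately at the $0$-, $1$-, and $2$-points of the dual arc. Several classical tools enter: Segre's envelope \cite{segre67}, the point count of St\"ohr and Voloch \cite{sv}, and interpolation in the style of Polishchuk and Spielman \cite{ps}. The family of conics that we attach to a plane arc is related to the osculating conics of the envelope, which were studied in \cite{voloch90,voloch91,hk}. Curves of low degree through a large arc were constructed by another method in \cite{bl}.

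The paper is organized as follows. Section~\ref{sec_prelim} fixes notation. In Section~\ref{sec_dual} we encode the dual of a plane arc by polynomials. In Section~\ref{sec_conics} we deduce that a large plane arc, seen from most of its points, is essentially the graph of a rational function with almost only simple poles. These functions are glued together in Section~\ref{sec_caps}, and the main theorem is proved in Section~\ref{sec_main}.

\section{Preliminaries}
\label{sec_prelim}
Throughout, $q$ is a power of an odd prime $p$ and $[v]_q=(q^v-1)/(q-1)$. For a point set $\cM$ and a subspace $S$ we write $\cM(S)$ for the number of points of $\cM$ in $S$. The letter $\eps$ denotes a sufficiently small positive absolute constant. Constants implied by $O(\cdot)$ depend on neither $\eps$ nor $q$.

\begin{Theorem}[\cite{barlotti,panella}]
\label{thm_bp}
For odd $q$, a cap in $\PG(3,q)$ has at most $q^2+1$ points, and a cap of that size is an elliptic quadric.
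\end{Theorem}

\begin{Lemma}
\label{lem_var}
Let $\cM$ be a set of $M$ points in $\PG(v-1,q)$ and $\bar m=M[v-1]_q/[v]_q$. Then
\[
\sum_H(\cM(H)-\bar m)^2\le q^{v-2}M,
\]
where $H$ runs over the hyperplanes. In particular, if $v=3$ and $M\le\alpha q^2/2$, then at most $4M/(\alpha^2q)$ lines contain more than $\alpha q$ points of $\cM$.
\end{Lemma}
\begin{proof}
The standard equations give $\sum\cM(H)=M[v-1]_q$ and $\sum\cM(H)^2=q^{v-2}M+M^2[v-2]_q$. Now use $[v-2]_q[v]_q\le[v-1]_q^2$. For the last claim note that $\bar m\le M/q$.
\end{proof}

A cap $\cA$ in $\PG(2,q)$ is called a \emph{plane arc}. Write $\#\cA=n=q+2-t$. Every point of $\cA$ is on $t$ tangents, and $t\ge1$ since $q$ is odd. The \emph{dual arc} $\widetilde{\cA}$ gives multiplicity $2-\cA(X)$ to each line $X$, regarded as a point of the dual plane. The lines through a point $Y$ have total multiplicity $q+t-q\cA(Y)$, so $\widetilde{\cA}$ is a $(t\bmod q)$-arc in the sense of \cite{klr}. Its $0$-, $1$-, and $2$-points are the secants, tangents, and external lines of $\cA$.

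Polynomials have coefficients in an algebraic closure $\Fb$ of $\F_q$. Points and lines defined over $\F_q$ are called \emph{rational}. Let $P$ be a point of a cap, and choose coordinates $(y,z)$, with $z$ the last coordinate, such that $P=(0,\dots,0,1)$. A \emph{slope function of degree $d$ at $P$} is a quotient $s=N/D$ of coprime forms in $y$ of degrees $d+1$ and $d$. It \emph{fits} a point $(y,z)\ne P$ if $D(y)\ne0$ and $z=s(y)$. Its \emph{poles} are the zeros of $D$ in the quotient geometry at $P$. A change of coordinates fixing $P$ only rescales $s$ and adds a linear form, so these notions are intrinsic.

For $x=(x_0,x_1,x_2)$ let $x^q=(x_0^q,x_1^q,x_2^q)$. We put
\[
  w=x\times x^q,\qquad \theta=\sum_a x_a^q\partial_a,\qquad \partial_y=\sum_a y_a\partial_a,
\]
where $\partial_a=\partial/\partial x_a$. The definitions of $w$ and $\theta$ are invariant under $\mathrm{SL}_3(\F_q)$. In the chart $x=(1,u,v)$ let $U=u^q-u$, $V=v^q-v$, and $\delta=U\partial_u+V\partial_v$. Then $w=(uV-vU,-V,U)$, $\delta U=-U$, $\delta V=-V$, and
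\begin{equation}
\label{eq_theta}
  \theta G=(\deg G)\,G+\delta G
\end{equation}
for every form $G$. If $T$ is homogeneous of degree $i$ in $u,v$, then $\delta T=-iT$ up to terms of order $i+q-1$.

\begin{Lemma}[cf.\ \cite{bs}]
\label{lem_null}
If $G\in\Fb[u,v]$ has degree at most $2q+d$ and vanishes to order at least $2$ at all points of $\F_q^2$, then $G=AU^2+BUV+CV^2$ with $A,B,C$ of degree at most $d$.
\end{Lemma}
\begin{proof}
Division gives $G=\sum G_{ij}U^iV^j$, where $G_{ij}$ has degree less than $q$ in each variable and total degree at most $\deg G-q(i+j)$. The hypothesis forces first $G_{00}=0$ and then $G_{10}=G_{01}=0$.
\end{proof}

For new variables $\xi,\eta$ let $\partial=\xi\partial_u+\eta\partial_v$. The next lemma is the classical description of Killing tensors of the plane, with $p$-th powers as constants.

\begin{Lemma}
\label{lem_killing}
Let $\cV$ be a quadratic form in $\xi,\eta$ over $\Fb(u,v)$ with $\partial\cV=0$. Then $\cV$ is a quadratic form in $u\eta-v\xi$, $\eta$, and $\xi$ whose coefficients are $p$-th powers.
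\end{Lemma}
\begin{proof}
For $\cV=a\xi^2+b\xi\eta+c\eta^2$ the hypothesis reads $a_u=a_v+b_u=b_v+c_u=c_v=0$. Hence $a_{vv}=c_{uu}$. This function is killed by both partial derivatives, so it is a $p$-th power. Subtracting a multiple of $(u\eta-v\xi)^2$ we may assume that it is zero. Then $a_v$ and $c_u$ are $p$-th powers. Subtracting multiples of $\xi(u\eta-v\xi)$ and $\eta(u\eta-v\xi)$ we make them zero as well. Now $a$, $b$, and $c$ are $p$-th powers.
\end{proof}

\section{The dual of a plane arc}
\label{sec_dual}
Let $\cA=\{P_1,\dots,P_n\}$ be a plane arc with $n=q+2-t$ and $t\le q/10$. We fix coordinate vectors for the $P_i$ and use $x$ as coordinates of the dual plane. Put
\[
  \ell_i=P_i\cdot x,\qquad \Pi=\prod_i\ell_i,\qquad K=\sum_i\ell_i^{q-1}.
\]
Then $\theta\Pi=K\Pi$. The form $K$ represents the dual arc modulo $p$, since $K(X)=\widetilde{\cA}(X)-t$ at every rational point $X$.

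On the line $\ell_i=0$ both $w$ and $\nabla\Pi$ are multiples of $P_i$. The two factors have simple zeros at all rational points and at the secants, respectively, and no other zeros. So
\[
  w=f_i\nabla\Pi\quad\text{on }\ell_i,
\]
where $f_i$ is a binary form of degree $t$ with simple zeros at the tangents through $P_i$. The following lemma is essentially due to Segre \cite{segre67}.

\begin{Lemma}
\label{lem_segre}
There is a form $\phi$ of degree $2t$ with $\phi=f_i^2$ on $\ell_i$ for all $i$. It has the following properties.
\begin{enumerate}
\item[(a)] If a secant is the origin of the chart and $\Pi=uvg$, then $\phi g^2=1$ at the origin.
\item[(b)] The form $\phi$ is not a square, and its prime factors have multiplicity at most $2$. If $\phi_0$ is the product of the simple factors, then the restriction of $\phi_0$ to $\ell_i$ is the square of a squarefree form.
\item[(c)] Some tangent is a smooth point of the curve $\phi=0$.
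\end{enumerate}
\end{Lemma}
\begin{proof}
In the situation of (a) let $\ell_i$ and $\ell_j$ be the lines $v=0$ and $u=0$. On them we have $U=f_iug$ and $-V=f_jvg$, respectively. Hence $f_i=-1/g=-f_j$ at the origin, and the $f_i^2$ agree at all intersection points. Suppose that $\phi$ has been found for the first $i-1$ lines. On $\ell_i$ the form $f_i^2-\phi$ is divisible by $\ell_1\cdots\ell_{i-1}$, so we can correct $\phi$ by a multiple of this product. This proves existence and (a).

If $\phi=G^2$, then $G=\pm f_i$ on $\ell_i$, with opposite signs for any two lines. This is impossible for three lines. The remaining claims of (b) hold because the $f_i$ are squarefree.

Write $\phi=\phi_0G^2$ and $\deg\phi_0=2\tau>0$. Each $\ell_i$ contains $\tau$ tangents at which $\phi_0=0\ne G$. The reduced curve $\phi_0=0$ has at most $\tau(2\tau-1)<n\tau$ singular points, which gives (c).
\end{proof}

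\begin{Lemma}
\label{lem_psi}
There is a form $\Psi$ of degree $3t-3$ with $\theta(\phi\Pi^2)=\Pi^3\Psi$. It is non-zero at every tangent that is a smooth point of $\phi=0$.

Moreover, let $P_i=(0,0,1)$ and $f=f_i(1,u,0)$. Write the other points of $\cA$, with at most one exception, as $(-u_j,1,z_j)$. Then there is $b\in\Fb(u)$ such that $fb$ is a polynomial of degree at most $q+t$, $b(u_j)=z_j$, and $b'(u_j)=0$ for all $j$.
\end{Lemma}
\begin{proof}
In these coordinates $\ell_i=v$, and $\Pi=vU/f$ modulo $v^2$. Therefore $\phi\Pi^2=v^2U^2(1+av+\cdots)$ with
\[
  a=\frac{\phi_v(1,u,0)}{f^2}+2\sum_j\frac{z_j}{u-u_j}+\text{const}.
\]
Since $\deg(\phi\Pi^2)=2q+4$, Equation~(\ref{eq_theta}) gives $\theta(\phi\Pi^2)=v^3U^2(Ua)'$ modulo $v^4$. So $\ell_i^3$ divides $\theta(\phi\Pi^2)$ for every $i$, and $\Psi$ exists.

Put $b=-Ua/2$. Then $b'=-U\Psi/(2f^3)$ on $\ell_i$. The stated properties of $b$ follow, using $U'=-1$ and $\deg f\ge t-1$. Finally, we may assume that a given tangent on $\ell_i$ lies in the chart. If it is a smooth point of $\phi=0$, then $\phi_v\neq0$ there. So $b$ has a simple pole and $b'$ a double pole, which forces $\Psi\ne0$.
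\end{proof}

\begin{Lemma}
\label{lem_poles}
Let $s$ be a slope function of degree at most $q/10$ at a point $P\in\cA$, and suppose that $s$ fits at least $0.9q$ points of $\cA$.
\begin{enumerate}
\item[(a)] Every simple pole of $s$ is rational.
\item[(b)] The order of a rational pole is $1$ or is congruent to $-1$ modulo $p$.
\item[(c)] For every $Q\in\cA\setminus\{P\}$, either $s$ fits $Q$, or $s$ has a pole of order congruent to $-1$ modulo $p$ at the secant $PQ$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Use the coordinates of Lemma~\ref{lem_psi}, chosen so that the point in question is finite. Regard $s=N/D$ as a function of $u$, and let $d$ be its degree as a slope function. Since $(s+Us')'=Us''$, the polynomial $fD^2(b-s-Us')$ has a double zero at $u_j$ whenever $s$ fits the corresponding point. Its degree is at most $q+t+2d+1<2(0.9q-1)$. Hence
\[
  s+Us'=b.
\]
The function $b$ has only simple poles, and they are tangents. A non-rational simple pole of $s$ would be a double pole of $b$. At a rational pole of order $j$, the left-hand side has leading coefficient $1+j$ times that of $s$. At a rational point that is not a pole of $s$ we have $b=s$. The three claims follow.
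\end{proof}

\section{Large arcs in $\PG(2,q)$}
\label{sec_conics}
From now on $p\ge5$. We keep the notation of Section~\ref{sec_dual} and assume $t\le\eps q$. Put $F_j=\theta^j(\phi\Pi^2)$, so that $F_1=\Pi^3\Psi$ and $F_2=\Pi^3(\theta\Psi+3K\Psi)$. We consider the forms
\begin{equation}
\label{eq_W}
  W=\Pi\bigl(3\Pi\Psi^2-4\phi(\theta\Psi+3K\Psi)\bigr)\qquad\text{and}\qquad J=3\Psi\,\theta W-4W\theta\Psi.
\end{equation}
Here $\deg W=2q+4t-2$. Using $\theta\Pi=K\Pi$ one checks that
\begin{equation}
\label{eq_WJ}
  \Pi^4W=3F_1^2-4F_0F_2,\qquad \Pi^7J=4F_0(4F_2^2-3F_1F_3)-6F_1^2F_2.
\end{equation}

\begin{Lemma}
\label{lem_orders}
The form $W$ vanishes to order at least $2$ at every rational point. At a secant, in the notation of Lemma~\ref{lem_segre}(a), its quadratic term is $12(\phi\Psi g)(0,0)\,uv$, and $J$ vanishes to order at least $4$.
\end{Lemma}
\begin{proof}
Move the point to the origin and write $F_0=\sum T_i$ with $T_i$ homogeneous of degree $i$ in $u,v$. We have $\deg F_j\equiv4-j\pmod p$. Up to terms whose order exceeds that of $F_0$ by at least $q-1$, Equation~(\ref{eq_theta}) gives
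\[
  F_1=\sum(4-i)T_i,\qquad F_2=\sum(4-i)(3-i)T_i,\qquad F_3=\sum(4-i)(3-i)(2-i)T_i .
\]
We distinguish the three multiplicities of $\widetilde{\cA}$.

At a $2$-point $\Pi\ne0$. Modulo terms of order $2$ we have
\[
  \Pi^4W=3(4T_0+3T_1)^2-4(T_0+T_1)(12T_0+6T_1)=0.
\]

At a $1$-point $\Pi$ has order $1$, and $F_0,F_1,F_2$ have order at least $3$. So $W$ has order at least $6-4=2$.

At a $0$-point $\Pi$ has order $2$, and $\theta\Psi+3K\Psi$ takes the value $(3t-3)\Psi-3t\Psi=-3\Psi$. This gives the quadratic term of $W$. Further, $F_0$ has order $4$, and $T_5=0$ because $\Pi^3$ divides $F_1$. Modulo terms of order $8$ we get
\[
  F_1=-2T_6-3T_7,\qquad F_2=6T_6+12T_7,\qquad F_3=-24T_6-60T_7.
\]
Both $4F_2^2$ and $3F_1F_3$ equal $144T_6^2+576T_6T_7$ modulo terms of order $14$. By (\ref{eq_WJ}) the order of $J$ is at least $18-14=4$.
\end{proof}

For a symmetric $3\times3$ matrix $\Gamma$ we write $\Gamma[y]=y^{\mathsf T}\Gamma y$ and denote the adjugate by $\Gamma^*$. The matrix $\gamma^{(r)}$ arises from $\gamma$ by raising every entry to the $r$-th power.

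\begin{Lemma}
\label{lem_gamma}
There are a power $r\ge p$ of $p$, a symmetric $3\times 3$ matrix $\gamma$ of forms of some degree $k$ without a common factor, and a homogeneous rational function $\mu$ such that $\Gamma=\gamma^{(r)}$ and $\Phi=\Gamma^*[x]$ satisfy the following.
\begin{enumerate}
\item[(a)] $W=\mu\,\Gamma[w]$ and $\mu^2\Phi=-36\phi\Psi^2\neq 0$.
\item[(b)] $kr\le4t-2$ and $\det\gamma\ne0$. If $k\ge1$, then some entry of $\gamma$ is not a $p$-th power.
\item[(c)] For all but at most $7t$ indices $i$, the form $\ell_i$ divides $\Gamma[P_i]$ and does not divide $\det\gamma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $X$ be a tangent as in Lemma~\ref{lem_segre}(c), so that $\Psi(X)\neq0$. Choose a chart that contains $X$ and whose line at infinity is not one of the $\ell_i$. Each $\ell_i$ contains at least $n-2$ affine secants. Therefore
\begin{equation}
\label{eq_star}
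  \text{a polynomial of degree less than $n-2$ that vanishes at all affine secants is zero.}
\end{equation}

By Lemmas~\ref{lem_null} and~\ref{lem_orders} there is $\cW=A\xi^2+B\xi\eta+C\eta^2$, with coefficients of degree at most $4t-2$, such that $W$ arises from $\cW$ by substituting $(\xi,\eta)=(U,V)$. At an affine secant $\cW$ is the quadratic term of $W$. So Lemmas~\ref{lem_segre}(a) and~\ref{lem_orders}, together with (\ref{eq_star}), give
\begin{equation}
\label{eq_disc}
  B^2-4AC=144\phi\Psi^2 .
\end{equation}
By (\ref{eq_theta}), the same substitution turns the cubic form $3\Psi\,\partial\cW-4\cW\,\partial\Psi$ into $J$. Its coefficients have degree less than $7t$. They vanish at all affine secants, since $J$ has order at least $4$ there. By (\ref{eq_star}) this cubic form is zero.

Choose $j$ with $3j\equiv-4\pmod p$. Then $\partial(\Psi^j\cW)=0$. We apply Lemma~\ref{lem_killing} and clear denominators. This gives $\cW=\mu\,\Gamma[x\times y]$ for $y=(0,\xi,\eta)$, where the entries of $\Gamma$ are $p$-th powers of forms of equal degree without a common factor. Write $\Gamma=\gamma^{(r)}$ with $r$ maximal, or with $r=p$ if $\Gamma$ is constant. Homogenize $\mu$ in degree $4t-4-kr$. The discriminant of $\Gamma[x\times y]$ with respect to $\xi,\eta$ is $-4\Phi$, so (a) follows from (\ref{eq_disc}).

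Now let $y$ be a vector of three independent variables. We claim that $\Gamma[x\times y]$ has no prime factor $h\in\Fb[x]$. Since $\partial_y\Gamma[x\times y]=0$, the multiplicity of $h$ would be divisible by $p$. Then $h$ would divide $\partial_z^2\Gamma[x\times y]=2\Gamma[z\times y]$ for all $z$, and hence all entries of $\Gamma$. This proves the claim. Homogenizing $\cW$ with $\xi=x_0y_1-x_1y_0$ and $\eta=x_0y_2-x_2y_0$ shows that $x_0^2\mu\,\Gamma[x\times y]$ is a polynomial. So $x_0^2\mu$ is a polynomial, and $kr\le4t-2$.

By (a), $\Phi$ equals $\phi$ times a unit in the local ring at $X$. It also agrees with the quadratic polynomial $\Gamma^*(X)[x]$ up to terms of order $p$. This conic is therefore smooth at $X$ and meets its tangent line with multiplicity exactly $2$. So it is non-degenerate, and $\det\gamma\neq0$.

Finally, $W$ vanishes on $\ell_i$, where $w$ is a non-zero multiple of $P_i$. Hence $\ell_i$ divides $\Gamma[P_i]$ unless it divides $x_0^2\mu$. At most $4t+3k\le 7t$ of the $\ell_i$ divide $x_0^2\mu\det\gamma$.
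\end{proof}

We call $P_i$ \emph{ordinary} if it satisfies (c). The next argument is modelled on the classical bound for the number of invariant lines of a foliation, see e.g.\ \cite{pereira}.

\begin{Lemma}
\label{lem_level}
If $k\ge1$, then $r\ge1000$.
\end{Lemma}
\begin{proof}
For a variable vector $Y$ let $G(Y)$ be the vector with entries $(\partial_a\gamma)^{(r)}[Y]$, where $a=0,1,2$. If $P_i$ is ordinary, then $\ell_i$ divides $\gamma[P_i^{1/r}]$. On $\ell_i$ the gradient of this form is a multiple of $P_i$, so $G(P_i)$ is a multiple of $P_i^r$. For $e\in\Fb^3$ let $R_e(x)$ be the resultant, with respect to $Y$, of
\[
  x\cdot Y,\qquad \Gamma[Y],\qquad \det(e,G(Y),Y^r).
\]
It vanishes on $\ell_i$ for every ordinary $P_i$, and its degree is
\[
2(r+2)+kr(r+2)+2(k-1)r=kr(r+4)+4.
\]
If some $R_e$ is non-zero, then $n-7t\le4t(r+4)+4$. This gives $r\ge1/(4\eps)-7\ge1000$.

Suppose that all $R_e$ vanish. Let $L$ be a separable closure of $\Fb(u,v)$ and $x=(1,u,v)$. As $\Phi$ is not a square, the line $x\cdot Y=0$ meets the non-degenerate conic $\Gamma[Y]=0$ in two distinct points $Y_\pm$, which are defined over $L$ and conjugate over $\Fb(u,v)$. Hence $G(Y_\pm)\times Y_\pm^r=0$ for both signs.

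The entries of $G(Y)\times Y_+^r$, like $\Gamma[Y]$, are quadratic forms in $Y$ over $L^p$. If one of them does not vanish on the conic, then $Y_+$ has degree at most $4<p$ over $L^p$. Since $L/L^p$ is purely inseparable, $Y_+$ is then defined over $L^p$. Differentiating $x\cdot Y_+=0$ gives $Y_+=0$, which is absurd. So $G(Y)\times Y_+^r$ vanishes on the whole conic, and so does $G(Y)\times Y_-^r$. Therefore $G$ vanishes on the conic.

This means that every $\partial_a\gamma$ is proportional to $\gamma$. So the ratios of the entries of $\gamma$ are $p$-th powers. Having no common factor, the entries themselves are $p$-th powers, contrary to Lemma~\ref{lem_gamma}(b).
\end{proof}

\begin{Lemma}
\label{lem_square}
If $k\ge1$, then $\Phi=\phi_0\kappa^2$ for a form $\kappa$ that divides $\det\gamma$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem_gamma}(a), the primes of odd multiplicity in $\Phi$ are those of $\phi_0$. If $h$ is a prime with $h^2\mid\Phi$, then $h$ divides $\nabla\Phi=2\Gamma^*x$, and hence $\det\gamma$. It remains to exclude $h^3\mid\Phi$.

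In that case $h$ divides the Hessian matrix $2\Gamma^*$ of $\Phi$. So $\Gamma$ has rank one modulo $h$, and $h^r\mid\Phi$. Since $\ord_h\phi\le2$ and $r\ge1000$, Lemma~\ref{lem_gamma}(a) gives $\ord_h\mu\le\ord_h\Psi-4$. On the other hand $\ord_hW\ge\ord_h\Psi-1$ by (\ref{eq_W}). Thus $h^3$ divides $\Gamma[x\times x^q]$. Differentiating twice, we find that $h$ divides $\Gamma[z\times x^q]$ for all $z$. So on the curve $h=0$ the rank one matrix $\Gamma$ is proportional to $x^q(x^q)^{\mathsf T}$. The entries of the latter have no common zero. Comparing degrees on the normalization of the curve gives $kr\ge2q$, which contradicts Lemma~\ref{lem_gamma}(b).
\end{proof}

\begin{Proposition}
\label{prop_plane}
Let $p\ge5$ and let $\cA$ be a plane arc with $q+2-t$ points, where $t\le\eps q$. At all but at most $7t$ points of $\cA$ there is a slope function of degree $d\le4t$ that fits all but at most $12t$ points of $\cA$ and satisfies one of the following:
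\begin{enumerate}
\item[(a)] $d\le1$;
\item[(b)] $d\ge900$, and there are at least $0.99d$ simple poles.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $P_i=(0,0,1)$ be ordinary. A point $Y=(y_0,y_1,z)$ is joined to $P_i$ by the line $X=(-y_1,y_0,0)$. Since $\Gamma(X)[P_i]=0$, we have
\[
  \Gamma(X)[Y]=2zD(y_0,y_1)+N(y_0,y_1)
\]
with forms of degrees $kr+1$ and $kr+2$. The Gram determinant of $\Gamma(X)$ on the vectors $P_i$ and $(y_0,y_1,0)$ shows that $D^2=-\Phi(X)$.

We have $D\ne0$. For $k=0$ this holds because $\Gamma$ is non-degenerate, and for $k\ge1$ it follows from Lemma~\ref{lem_square} and $\ell_i\nmid\phi_0\det\gamma$. Let $s$ be $-N/(2D)$ in lowest terms. If $Y=P_j$ is ordinary, then $\Gamma(X)[Y]=0$. So $s$ fits all but at most $7t+(kr+1)+1\le12t$ points. If $k=0$, then (a) holds.

Let $k\ge1$. By Lemmas~\ref{lem_segre}(b) and~\ref{lem_square}, $D$ is the product of the restriction of $\kappa$ and a squarefree form. Counted with multiplicity, at most $6k$ zeros of $D$ lie on $\det\gamma=0$. Every other zero is simple. It is not a zero of $N$, since a non-degenerate conic does not contain the line $X$. Hence $s$ has degree at most $kr+1$ and has at least $kr+1-6k$ simple poles. Now (b) follows from Lemma~\ref{lem_level}.
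\end{proof}

\section{Large caps in $\PG(3,q)$}
\label{sec_caps}
Let $\cK$ be a cap in $\PG(3,q)$. Each of its points is on $q^2+q+2-\#\cK\ge q+1$ tangents. In this section we assume
\begin{equation}
\label{eq_size}
  q^2+q+2-\#\cK\le\eps^3q^2,
\end{equation}
which implies $q\ge\eps^{-3}$. For $P\in\cK$, the rational points of the quotient plane at $P$ are the secants and tangents through $P$. We identify each secant with its second point of $\cK$. The rational lines of the quotient plane are the planes through $P$. Such a line $\ell$ is called \emph{good} if the corresponding plane section has $t\le\eps q$ and admits a slope function $s_\ell$ at $P$ as in Proposition~\ref{prop_plane}.

By Lemma~\ref{lem_var}, applied to the tangents, at most $4\eps q$ planes through $P$ have $t>\eps q$. Each of the $[4]_q$ planes with $t\le\eps q$ has at most $7\eps q$ exceptional points. So for at least $0.99\,\#\cK$ points $P$, all but $O(\eps q^2)$ lines are good. We call these points \emph{typical}, and we fix one of them for the rest of the section.

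\begin{Lemma}
\label{lem_glue}
There is a slope function $S=N/D$ at $P$ of degree $d=O(\eps q)$ that fits all but $O(\eps q^2)$ points of $\cK$.
\end{Lemma}
\begin{proof}
By averaging, there are two rational points of the quotient plane through each of which all but $O(\eps q)$ rational lines are good. Choose affine coordinates $(u,v)$ in which these two pencils are the rows and the columns. Call an affine point \emph{fine} if it is a secant, its row and its column are good, and both of their slope functions fit it. There is a positive integer $e=O(\eps q)$ such that at most $eq$ affine points are not fine, and such that every $s_\ell=N_\ell/D_\ell$ has numerator and denominator of degree at most $e$.

Choose $12e$ columns, each with at most $2e$ points that are not fine. We look for polynomials $N$ and $D$, of degree at most $8e$ in $u$ and $3e$ in $v$, such that $D_\ell N=N_\ell D$ on each chosen column $\ell$. These are $12e(4e+1)$ linear equations in $2(8e+1)(3e+1)$ unknowns, so there is a non-zero solution. We have $D\ne0$, since otherwise $N$ would vanish on $12e$ columns.

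All but at most $12e$ rows have more than $10e$ fine points in the chosen columns. On such a row $\ell$ the polynomial $D_\ell N-N_\ell D$ has degree at most $9e$ and vanishes at these points, so it is zero. Thus $N/D$ fits every fine point of these rows at which $D\ne0$. It remains to homogenize and to cancel common factors.
\end{proof}

Let $\cX$ be the set of rational points of the quotient plane that are tangents or are not fitted by $S$. Then $\#\cX=O(\eps q^2)$. A rational line is called \emph{regular} if it contains at most $q/10$ points of $\cX$. By Lemma~\ref{lem_var}, all but $O(\eps q)$ rational lines are regular. Lemma~\ref{lem_poles} applies to the restriction of $S$ to every regular line, whether or not that line is good. Let $\nu$ be the degree of the product of the simple prime factors of $D$.

\begin{Lemma}
\label{lem_dichotomy}
Either $d\le1$, or $d\ge900$ and $\nu\ge0.98d$.
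\end{Lemma}
\begin{proof}
Let $d\ge2$. For a regular line $\ell$ let $\beta_\ell$ be the degree of the greatest common divisor of $N|_\ell$ and $D|_\ell$. It is at most the sum of the intersection multiplicities of the curves $N=0$ and $D=0$ at the points of $\ell$. Every point is on at most $q+1$ rational lines, so B\'ezout's theorem gives $\sum\beta_\ell\le(q+1)d(d+1)$.

More than $q^2/2$ lines are both regular and good. One of them therefore has $\beta_\ell=O(\eps d)$, and so $\beta_\ell\le d/1000$. On this line $S$ and $s_\ell$ agree at more than $q/2$ points, so they coincide. Their degree is $d-\beta_\ell\ge2$. By Proposition~\ref{prop_plane} this degree is at least $900$, and there are at least $0.99(d-\beta_\ell)$ simple poles. A simple pole either is a zero of $N$ or lies on a simple component of $D=0$. Hence $\nu+\beta_\ell\ge0.99(d-\beta_\ell)$.
\end{proof}

The next lemma has no planar counterpart. It uses the plane sections that correspond to tangent lines of the curve of poles.

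\begin{Lemma}
\label{lem_lines}
Every simple prime factor $h$ of $D$ defines a rational line.
\end{Lemma}
\begin{proof}
Let $C$ be the curve $h=0$ and let $m=\deg h=O(\eps q)$. Choose a rational point $Z\notin C$ with $\partial_Zh\ne0$. The form $E=\partial_Zh\cdot N\cdot D/h$ is coprime to $h$ and has degree $O(\eps q)$.

Let $\ell$ be a regular line through $Z$ and let $X\in\ell\cap C$. If $E(X)\ne0$, then $X$ is a smooth point of $C$, the intersection is transversal, and $X$ is a simple pole of $S|_\ell$. So $X$ is rational by Lemma~\ref{lem_poles}(a). If $E(X)=0$, then the intersection multiplicities satisfy
\[
  I_X(\ell,h)\le I_X(\partial_Zh,h)+1\le2I_X(E,h).
\]
We sum over the regular lines through $Z$ and apply B\'ezout's theorem. It follows that $C$ has at least $(1-O(\eps))qm$ rational points with $E\ne0$. This is more than $m^2$, so we may assume that $h$ is defined over $\F_q$.

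Suppose that $m\ge2$. By (\ref{eq_theta}), $\theta h-(m-1)h$ vanishes to order at least $2$ at each rational point of $C$. If $h\nmid\theta h$, then $C$ has at most $m(q+m-1)/2$ rational points, as in \cite{sv}. This is too few, so $h\mid\theta h$.

The lines that are not regular contain $O(\eps qm)$ points of $C$ in total. So there is a rational point of $C$ with $E\ne0$ whose tangent line is regular. Move it to the origin, with tangent line $v=0$, and let $j\ge2$ be the order of $h(1,u,0)$. We have $\delta h=\lambda h$ for a polynomial $\lambda$. Comparing linear terms gives $\lambda(0,0)=-1$, while restricting to $v=0$ gives $\lambda(0,0)=-j$. Hence $j\equiv1\pmod p$. But the restriction of $S$ to the tangent line has a rational pole of order $j\ge 2$, which contradicts Lemma~\ref{lem_poles}(b).
\end{proof}

\begin{Lemma}
\label{lem_planes}
If $d\ge2$, then $P$ is on $\nu$ distinct planes $\pi$ with $\cK(\pi)\le0.86\nu$.
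\end{Lemma}
\begin{proof}
By Lemma~\ref{lem_lines} the simple factors of $D$ give $\nu$ rational lines. Let $h=0$ be one of them and let $\pi$ be the corresponding plane. Consider a secant $X$ on this line, and let $a\ge1$ be the multiplicity of the curve $D=0$ at $X$. The form $D/h$ has at most $d-1$ zeros on $h=0$, counted with multiplicity. So at most $(d-1)/(p-2)\le(d-1)/3$ secants have $a\ge p-1$.

Let $a\le p-2$. Take a chart with origin $X$, and let $z$ be the last coordinate of the second point of $\cK$ on $X$. More than $a$ regular lines through $X$ meet $D=0$ there with multiplicity exactly $a$. On each of them $S$ has a pole of order at most $p-2$ at $X$, or no pole. By Lemma~\ref{lem_poles}(c) it has no pole and takes the value $z$. So $N-zD$ vanishes to order greater than $a$ along more than $a$ lines, and hence has multiplicity at least $a+1\ge2$ at $X$.

Since $D$ vanishes on $h=0$, the point $X$ is a multiple zero of the restriction of $N$ to this line. That restriction is a non-zero form of degree $d+1$. With Lemma~\ref{lem_dichotomy} we obtain
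\[
  \cK(\pi)\le1+\frac{d-1}{3}+\frac{d+1}{2}\le0.84d\le0.86\nu .\qedhere
\]
\end{proof}

\section{The non-existence of large complete caps}
\label{sec_main}

\begin{Theorem}
\label{thm_main}
There is an absolute constant $c>0$ with the following property. If $q$ is a power of a prime $p\ge5$, then every cap in $\PG(3,q)$ with more than $q^2+1-cq^2$ points is contained in an elliptic quadric.
\end{Theorem}
\begin{proof}
Put $c=\eps^6/16$ and let $\cK$ be such a cap. If $cq^2\le1$, then Theorem~\ref{thm_bp} applies. Otherwise $q>4\eps^{-3}$, and (\ref{eq_size}) holds. For a typical point $P$ let $d_P$ and $\nu_P$ be the numbers $d$ and $\nu$ of Section~\ref{sec_caps}.

Suppose that $d_P\ge2$ for all typical $P$. Each typical point gives weight $1/\nu_P$ to each of its $\nu_P$ planes from Lemma~\ref{lem_planes}. The total weight is at least $0.99\,\#\cK$. A plane $\pi$ receives at most $\cK(\pi)$ contributions, each of size at most $0.86/\cK(\pi)$. So more than $1.15\,\#\cK$ planes receive positive weight, and each of them has $\cK(\pi)=O(\eps q)$.

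The average multiplicity of a plane is $(1-O(\eps))q$. By Lemma~\ref{lem_var}, the number of planes with $\cK(\pi)=O(\eps q)$ is at most
\[
  \frac{q^2\,\#\cK}{(1-O(\eps))^2q^2}=(1+O(\eps))\,\#\cK .
\]
This is a contradiction.

Hence $d_P\le1$ for some typical $P$. By Lemma~\ref{lem_glue}, all but $O(\eps q^2)$ points of $\cK$ lie on the surface $zD=N$, which has degree at most $2$. Since these points are rational, they lie on a quadric $\cE$ defined over $\F_q$. Any quadric that is not elliptic contains at most $2q+2$ points of a cap. So $\cE$ is elliptic, and $\#(\cE\setminus\cK)=O(\eps q^2)$.

A point outside $\cE$ is on $q(q-1)/2$ secants of $\cE$. If it belonged to $\cK$, then each of these secants would contain a point of $\cE\setminus\cK$, which is impossible. Thus $\cK\subseteq\cE$.
\end{proof}

\begin{Corollary}
Let $q$ have characteristic at least $5$ and let $q^2+1-cq^2<n\le q^2$. Then there is no complete cap with $n$ points in $\PG(3,q)$. Every $[n,n-4,4]_q$-code is a shortening of the dual of an elliptic quadric code, and it has covering radius at least $3$.
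\end{Corollary}
\begin{proof}
The columns of a parity check matrix form a cap, which is a proper subset of an elliptic quadric by Theorem~\ref{thm_main}. A missing point of the quadric is not a linear combination of two columns.
\end{proof}

The assumption $p\ge5$ is essential for our proof. In characteristic $3$ the discriminant in (\ref{eq_disc}) vanishes, and the count in Lemma~\ref{lem_planes} fails. For even $q$ there are also ovoids other than quadrics. We nevertheless expect the same order of magnitude.

\begin{Conjecture}
There is an absolute constant $c>0$ such that, for every $q>2$, every cap in $\PG(3,q)$ with more than $q^2+1-cq^2$ points is contained in a cap with $q^2+1$ points.
\end{Conjecture}

\end{document}
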